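\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\J}{\mathcal J}
\newcommand{\Ap}{[W]_{A_p}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title[Sharp matrix weighted Poincar\'e inequalities]{Sharp matrix weighted Poincar\'e and Sobolev inequalities and a substitute for truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46E35; Secondary 42B25, 35J70}
\keywords{Matrix weights, Poincar\'e inequalities, truncation, Hausdorff content}

\begin{document}

\begin{abstract}
We prove Poincar\'e and Sobolev inequalities for matrix $A_p$ weights on John domains, for all $1\le p<\infty$, with the optimal constant $\Ap^{1/p}$ and up to the Sobolev exponent of Fabes, Kenig, and Serapioni. We also obtain sharp two weight inequalities for $1\le p\le q<\infty$, and we characterize the trace inequality for a matrix $A_p$ weight and an arbitrary matrix measure when $p<q$ or $p=q=1$. The main tool is a pointwise bound for a vector valued function by integrals of its derivative over sets of bounded overlap. It involves no weight and takes the place of Maz'ya's truncation method. As an application we improve the energy decay for degenerate elliptic systems to a rate that is optimal in the plane.
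\end{abstract}

\maketitle

\section{Introduction}

If $w$ is a scalar $A_p$ weight on $\R^d$, $d\ge2$, then the inequality
\begin{equation}\label{FKS}
\left(\frac1{w(Q)}\int_Q|u-u_Q|^qw\,dx\right)^{1/q}\le C_w\,\ell(Q)\left(\frac1{w(Q)}\int_Q|\nabla u|^pw\,dx\right)^{1/p}
\end{equation}
holds on all cubes for $q$ slightly beyond $\frac{dp}{d-1}$. Fabes, Kenig, and Serapioni \cite{FKS} based their regularity theory for degenerate elliptic equations on this fact. Isralowitz and Moen \cite{IM} began the corresponding study of systems, where $w$ is replaced by a matrix weight $W$, that is, a locally integrable, a.e.\ positive definite $n\times n$ matrix function. Such a weight is in $A_p$ if
\[
\Ap=\sup_Q\fint_Q\left(\fint_Q\|W^{1/p}(x)W^{-1/p}(y)\|^{p'}dy\right)^{p/p'}dx<\infty .
\]
Here and below, an $L^{p'}$ norm is an essential supremum when $p=1$. The main theorems of \cite{IM} (Theorems 1.1 and 1.2 there) state that for $1<p<\infty$,
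\begin{equation}\label{IM}
\left(\fint_Q|W^{1/p}(\vec f-\vec f_Q)|^{p+\epsilon}\right)^{\frac1{p+\epsilon}}\le C\,\ell(Q)\left(\fint_Q\|W^{1/p}D\vec f\|^{p-\epsilon}\right)^{\frac1{p-\epsilon}}
\end{equation}
with $\epsilon\approx\Ap^{-\max\{1,p'/p\}}$ and $C\approx\Ap^{\max\{1+2p'/p,\,2+p'/p\}}$, and that $\vec f_Q$ can be omitted if $\vec f$ has compact support in $Q$. The authors note that they do not reach the exponent in \eqref{FKS}, and that it is unclear what should replace $w(Q)$. They also ask whether the truncation method, which gives the sharp scalar results \cite{H,LMPT}, can be used for matrix weights.

Later work includes two weight inequalities under Orlicz bump conditions \cite{CIM} and improved bounds by convex body domination \cite{CLM}. The strongest result we know of is due to Yang, Yuan, and Zhang \cite{YYZ}. For $1\le p<d$, $q=\frac{dp}{d-p}$ and $\vec f\in C_c^\infty(\R^d)$, they proved the sharp inequality
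\begin{equation}\label{YYZ}
\|W^{1/q}\vec f\|_{L^q}\lesssim[W]_{A_{p,q}}^{1-1/d}\|W^{1/q}D\vec f\|_{L^p},
\end{equation}
where $[W]_{A_{p,q}}=\sup_Q\fint_Q(\fint_Q\|W^{1/q}(x)W^{-1/q}(y)\|^{p'}dy)^{q/p'}dx$. This concerns a single $A_{p,q}$ weight. It does not cover general $A_p$ weights, pairs of weights, or the case $p=q$.

We now state our results. Throughout, $d\ge2$, $\Omega\subset\R^d$ is a bounded John domain with constant $J$ (for instance a cube, a ball, or an annulus), and $\varrho=\diam\Omega$. The function $\vec f:\Omega\to\C^n$ is locally Lipschitz and integrable, with mean $\vec f_\Omega$. \emph{In Theorems \ref{Poin}--\ref{Point}, $\vec f_\Omega$ may be replaced by $0$ if $\vec f$ has compact support in $\Omega$.} Constants depend only on $d,n,J$ and the exponents, never on the weights. We begin with the optimal form of \eqref{IM}.

\begin{theorem}\label{Poin}
Let $1\le p<\infty$. There is $c=c(d,n,p)>0$ with the following property. Given $W\in A_p$, put $\epsilon_1=c\Ap^{-1}$ and $\epsilon_2=c\Ap^{-p'/p}$, with $\epsilon_2=0$ if $p=1$. Then
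\[
\left(\fint_\Omega|W^{1/p}(\vec f-\vec f_\Omega)|^{p+\epsilon_1}\right)^{\frac1{p+\epsilon_1}}\lesssim\Ap^{1/p}\,\varrho\left(\fint_\Omega\|W^{1/p}D\vec f\|^{p-\epsilon_2}\right)^{\frac1{p-\epsilon_2}}.
\]
The power $1/p$ and the orders of magnitude of $\epsilon_1$ and $\epsilon_2$ are best possible.
\end{theorem}

For $p=2$ this lowers the constant from $[W]_{A_2}^3$ to $[W]_{A_2}^{1/2}$. Theorem \ref{Poin} is subcritical, and it is the most elementary of our results. The next one is the matrix version of \eqref{FKS} itself. The role of the weighted measure is played by
\[
W_*(\Omega)=\min_{|\vec e|=1}\int_\Omega|W^{1/p}(x)\vec e|^p\,dx,
\]
which for $p=2$ is the least eigenvalue of $\int_\Omega W$.

\begin{theorem}\label{MFKS}
Let $1\le p<\infty$, $W\in A_p$, and $p\le q\le\frac{dp}{d-1}+\epsilon_2$. Then
\[
\left(\frac1{W_*(\Omega)}\int_\Omega|W^{1/q}(\vec f-\vec f_\Omega)|^q\right)^{1/q}\lesssim\Ap^{1/p}\,\varrho\left(\frac1{W_*(\Omega)}\int_\Omega\|W^{1/p}D\vec f\|^p\right)^{1/p},
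\]
uniformly in $q$. The power $1/p$ is best possible, and so is the upper bound for $q$, apart from the value of $c$. If $W\in A_1$ and $p<d$, the inequality holds for $p\le q\le\frac{dp}{d-p}$ with $[W]_{A_1}^{1/p}$ in place of $\Ap^{1/p}$.
\end{theorem}

For scalar weights, the last assertion was conjectured by P\'erez and Rela \cite{PR} and proved by Claros \cite{Cl}.

We turn to two weights. Let $\mu$ be a Radon measure on $\R^d$, let $U$ be a positive semidefinite Borel matrix function, and let $V$ be a.e.\ positive definite with $\|V^{-1}\|\in L^{p'}_{\rm loc}(\R^d)$. For a cube $Q$ set
\begin{align*}
K_Q(x)&=\ell(Q)^{1-d}\left(\int_{Q\cap\Omega}\|U(x)V^{-1}(y)\|^{p'}dy\right)^{1/p'},\\
H_Q(x)&=\left(\int_\Omega\frac{\|U(x)V^{-1}(y)\|^{p'}}{(\ell(Q)+|x-y|)^{(d-1)p'}}\,dy\right)^{1/p'},
\end{align*}
and define the characteristics
\[
[U,V]=\sup_{\ell(Q)\le\varrho}\|K_Q\|_{L^q(Q)},\qquad [U,V]_\mu^*=\sup_Q\|H_Q\|_{L^q(Q\cap\Omega,\mu)}.
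\]
Let $\kappa_q(U)=\sup_{\vec e\ne0}[\,|U\vec e|^q]_{A_\infty}$, where $[\,\cdot\,]_{A_\infty}$ is the Fujii--Wilson constant.

\begin{theorem}\label{Two}
Let $1\le p\le q<\infty$.
\begin{enumerate}
\item[(a)] If $U$ is a.e.\ positive definite, then
\[
\|U(\vec f-\vec f_\Omega)\|_{L^q(\Omega)}\lesssim[U,V]\,\kappa_q(U)^{1/p'}\,\|VD\vec f\|_{L^p(\Omega)} .
\]
The factor involving $\kappa_q(U)$ is absent if $p=1$. If $p>1$ and $\frac1p-\frac1q\le\frac1d$, its exponent is best possible.
\item[(b)] If $p<q$ or $p=q=1$, then with no further hypothesis
\[
\|U(\vec f-\vec f_\Omega)\|_{L^q(\Omega,\mu)}\lesssim[U,V]_\mu^*\,\|VD\vec f\|_{L^p(\Omega)} .
\]
\item[(c)] Let $p,q$ be as in {\rm(b)} and let $V=W^{1/p}$ with $W\in A_p$. Let $C_*\in[0,\infty]$ be the best constant in $\|U\vec f\|_{L^q(\mu)}\le C_*\|VD\vec f\|_{L^p}$ for $\vec f\in C_c^\infty(\R^d)$. Then, with $\Omega=\R^d$ in the definition of $[U,V]^*_\mu$,
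\[
\Ap^{-1/p}\,[U,V]_\mu^*\lesssim C_*\lesssim[U,V]_\mu^* .
\]
\end{enumerate}
\end{theorem}

If $U=V=W^{1/q}$ and $\frac1p-\frac1q=\frac1d$, then $[U,V]\le[W]_{A_{p,q}}^{1/q}$ and $\kappa_q(U)\lesssim[W]_{A_{p,q}}$. So (a) contains \eqref{YYZ} and extends it to John domains. Note that (a) makes no $A_\infty$ assumption on $V^{-1}$, even for $p=q$. This contrasts with singular integrals, whose sharp bounds are worse for matrix weights than for scalar ones \cite{DPTV}. For scalar two weight inequalities of type (a) see \cite{LW}. Conditions with tails, as in (b), are classical for scalar potentials \cite{SW}.

All of these results come from one estimate in which no weight appears.

\begin{theorem}\label{Point}
Given $\vec f$, there are countably many cubes $Q_j$ with $\ell(Q_j)\le\varrho$, and Borel sets $E_j\subset Q_j\cap\Omega$, such that
\begin{equation}\label{overlap}
|Q_j|\lesssim|E_j|,\qquad\sum_j\chi_{E_j}\lesssim1,
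\end{equation}
and such that for every $x\in\Omega$ and every matrix $A$ with $n$ columns,
\begin{equation}\label{point}
|A(\vec f(x)-\vec f_\Omega)|\lesssim\sum_j\frac{\chi_{Q_j}(x)}{\ell(Q_j)^{d-1}}\int_{E_j}\|AD\vec f(y)\|\,dy .
\end{equation}
\end{theorem}

With $Q_j$ in place of $E_j$, this would be a convex body sparse bound for the Riesz potential, as in \cite{NPTV,CLM}. The gain is that each value of $D\vec f$ is used only a bounded number of times, which is what truncation achieves for scalar functions. For example, taking $A=U(x)$ and integrating gives
\[
\int_\Omega|U(\vec f-\vec f_\Omega)|\,d\mu\lesssim\int_\Omega\,\sup_{Q\ni y}\frac1{\ell(Q)^{d-1}}\int_{Q\cap\Omega}\|U(x)D\vec f(y)\|\,d\mu(x)\,dy
\]
for arbitrary $U$ and $\mu$. This is a matrix version of the Meyers--Ziemer inequality \cite{MZ}, in the maximal function form studied in \cite{BMOPR}. The closest precedent for Theorem \ref{Point} is the proof of \eqref{YYZ} in \cite{YYZ}. There a stopping time built from the reducing operators of an $A_{p,q}$ weight produces weighted norms of $D\vec f$ over disjoint sets. Our construction instead follows the scheme of Lerner's local oscillation formula \cite{L}, with Lebesgue measure replaced by $(d-1)$-dimensional Hausdorff content.

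Finally, we give an application to the degenerate systems of \cite{IM}. Let $\mathcal A(x)$ be a linear map on $n\times d$ matrices, measurable in $x$, with
\begin{equation}\label{ell}
\operatorname{Re}\langle\mathcal A\eta,\eta\rangle_{\rm tr}\gtrsim\|W^{1/2}\eta\|^2,\qquad|\langle\mathcal A\eta,\nu\rangle_{\rm tr}|\lesssim\|W^{1/2}\eta\|\,\|W^{1/2}\nu\| .
\end{equation}
Let $H^{1,2}(\Omega,W)$ be the completion of the smooth functions in the norm $\|W^{1/2}\vec u\|_{L^2}+\|W^{1/2}D\vec u\|_{L^2}$.

\begin{theorem}\label{Decay}
Let $W\in A_2$ and let $\vec u\in H^{1,2}(\Omega,W)$ be a weak solution of $\operatorname{Div}(\mathcal AD\vec u)=0$. There is $\gamma\approx[W]_{A_2}^{-1/2}$ such that for concentric balls $B_r\subset B_R\Subset\Omega$,
\[
\int_{B_r}\|W^{1/2}D\vec u\|^2\le2\left(\frac rR\right)^\gamma\int_{B_R}\|W^{1/2}D\vec u\|^2 .
\]
The constants depend only on $d$, $n$ and \eqref{ell}. For $d=2$ the order of $\gamma$ is best possible.
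\end{theorem}

The exponent obtained in \cite[Section 6]{IM} is $\gamma\approx[W]_{A_2}^{-8}$.

Two questions are left open. We do not characterize the trace inequality for general $\mu$ when $p=q>1$, and we do not determine the best dependence of the constants on $n$.

Section \ref{Prelim} collects standard facts, and Section \ref{SecPoint} proves Theorem \ref{Point}. The inequalities in Theorems \ref{Poin} and \ref{MFKS} are proved in Section \ref{SecOne}, and those in Theorem \ref{Two} in Section \ref{SecTwo}. Section \ref{SecSharp} shows that they are sharp. Section \ref{SecReg} contains the proof of Theorem \ref{Decay}.

\section{Preliminaries}\label{Prelim}

Cubes are half open, with sides parallel to the axes. Matrix norms are operator norms, so $\|AB\|=\|BA\|$ for Hermitian $A$ and $B$. The John condition says that there is $z\in\Omega$ to which each $x\in\Omega$ can be joined by a curve $\gamma$, parametrized by arc length, with $\gamma(0)=x$ and $\dist(\gamma(t),\partial\Omega)\ge t/J$. In particular $|\Omega|\approx\varrho^d$. We fix a cube $Q_\Omega\supset\Omega$ of side $\varrho$.

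Let $G$ be a positive semidefinite matrix function with $\|G\|\in L^r(\nu)$, $1\le r\le\infty$. By John's ellipsoid theorem it has a reducing operator (see \cite{G}): a positive semidefinite matrix $M_G$ with
\[
\|G\vec e\|_{L^r(\nu)}\le|M_G\vec e|\le\sqrt n\,\|G\vec e\|_{L^r(\nu)}\qquad(\vec e\in\C^n).
\]
Summing over columns, $\|GA\|_{L^r(\nu)}\approx\|M_GA\|$ for $n\times n$ matrices $A$. If $H$ is a second such function, with $\|H\|\in L^s(\nu')$, then two applications give
\begin{equation}\label{swap}
\big\|\,\|G(x)H(y)\|_{L^s(d\nu'(y))}\big\|_{L^r(d\nu(x))}\approx\|M_GM_H\|\approx\|M_GH\|_{L^s(\nu')} .
\end{equation}
In particular, the order of the two integrations does not matter, up to constants.

Recall that $[w]_{A_\infty}=\sup_Qw(Q)^{-1}\int_QM(w\chi_Q)\lesssim[w]_{A_p}$, where $M$ is the Hardy--Littlewood maximal operator. By \cite[Theorem 2.3]{HP}, there is $c_d\in(0,1]$ such that $(\fint_Qw^r)^{1/r}\le2\fint_Qw$ for $1\le r\le1+c_d/[w]_{A_\infty}$. Applying this to the columns of a constant matrix $A$, we get
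\begin{equation}\label{RH}
\left(\fint_Q\|UA\|^{qr}\right)^{1/(qr)}\lesssim\left(\fint_Q\|UA\|^q\right)^{1/q},\qquad1\le r\le1+\frac{c_d}{\kappa_q(U)} .
\end{equation}

For $W\in A_p$ and $V=W^{1/p}$, let $V_Q$ be the reducing operator of $V$ in $L^p(Q,dx/|Q|)$.

\begin{lemma}\label{gain}
There is $c_0=c_0(d,n,p)>0$ such that the exponents $p_+=p+c_0\Ap^{-1}$ and $p_-=p-c_0\Ap^{-p'/p}$ (with $p_-=1$ if $p=1$) satisfy $p_-\ge1$, $\frac1{p_-}-\frac1{p_+}\le\frac1{2d}$, and
\[
\left(\fint_Q\|VV_Q^{-1}\|^{p_+}\right)^{1/p_+}\lesssim1,\qquad\left(\fint_Q\|V_QV^{-1}\|^{p_-'}\right)^{1/p_-'}\lesssim\Ap^{1/p}
\]
for every cube $Q$.
\end{lemma}

\begin{proof}
With $p$ in place of $p_\pm$, the estimates follow from the definition of $V_Q$ and \eqref{swap}. The inequality $|V(x)\vec e|\le\|V(x)V^{-1}(y)\|\,|V(y)\vec e|$ shows that $1\le[\,|V\vec e|^p]_{A_p}\le\Ap$. Thus $\kappa_p(V)\lesssim\Ap$. If $p>1$, then \eqref{swap} gives $[W^{-p'/p}]_{A_{p'}}\approx\Ap^{p'/p}$, and so $\kappa_{p'}(V^{-1})\lesssim\Ap^{p'/p}$. Now apply \eqref{RH} and take $c_0$ small.
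\end{proof}

\section{A substitute for truncation}\label{SecPoint}

Fix a cube $Q_0$ and let $\mathcal D$ be the collection of its dyadic subcubes. Write $\sigma(Q)=\ell(Q)^{d-1}$, and let $\widehat Q$ be the parent of $Q$. For $A\subset Q_0$ define the dyadic content
\[
h(A)=\inf\Big\{\sum_k\sigma(P_k):A\subset\bigcup_kP_k,\ P_k\in\mathcal D\Big\}.
\]
It is monotone and subadditive, and $h(A)\le C_d\mathcal H^{d-1}(A)$. Projecting onto a face shows that $h(Q)=\sigma(Q)$ for $Q\in\mathcal D$.

The first lemma is a form of Gustin's boxing inequality \cite{Gu}, combined with the coarea formula. What matters to us is that a set of small content may be deleted from the integral.

\begin{lemma}\label{box}
There is $C_0=C_0(d)\ge1$ with the following property. If $u$ is a real Lipschitz function on $Q\in\mathcal D$ with median $m$, $Z\subset Q$ is a Borel set, and $\lambda>0$, then
\[
h(\{x\in Q:|u(x)-m|>\lambda\})\le C_0\Big(h(Z)+\frac1\lambda\int_{Q\setminus Z}|\nabla u|\Big).
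\]
\end{lemma}

\begin{proof}
For $t>m$ put $O=\{x\in Q:u(x)>t\}$ and $\Gamma=\{x\in Q:u(x)=t\}$. We claim that $h(O)\le C_dh(\Gamma)$.

The set $O$ is relatively open and $|O|\le|Q|/2$. Hence the maximal dyadic subcubes of $Q$ in which $O$ has density greater than $1/2$ are proper subcubes, and they cover $O$. Let $\mathcal R$ consist of the maximal cubes among their parents. These are disjoint, they cover $O$, and
\[
2^{-d-1}|R|\le|O\cap R|\le|R|/2\qquad(R\in\mathcal R).
\]
Let $\{P_k\}\subset\mathcal D$ cover $\Gamma$, and suppose that $R\in\mathcal R$ lies in no $P_k$. Then $\Gamma\cap R$ is covered by those $P_k$ that are contained in $R$.

Choose $x,y\in R$ uniformly and independently, and join them by the path that changes the coordinates one at a time, in order. With probability at least $2^{-d-2}$ we have $x\in O$ and $y\notin O$, and then the path meets $\Gamma\cap R$. On the other hand, the $i$-th segment of the path lies on a uniformly distributed line through $R$ in the $i$-th coordinate direction. So the path meets a given $P_k\subset R$ with probability at most $d\,\sigma(P_k)/\sigma(R)$. It follows that
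\[
\sigma(R)\le d\,2^{d+2}\sum_{P_k\subset R}\sigma(P_k).
\]
These cubes $R$, together with the $P_k$, cover $O$. This proves the claim.

For $m<t<m+\lambda$ we now have
\[
h(\{x\in Q:u(x)>m+\lambda\})\le C_d\big(h(Z)+\mathcal H^{d-1}(\{x\in Q\setminus Z:u(x)=t\})\big).
\]
Average in $t$, apply the coarea formula, and repeat the argument for $-u$.
\end{proof}

\begin{proposition}\label{cube}
Let $X$ be a real vector space of Lipschitz functions $u:Q_0\to\R$, of dimension $N<\infty$. There are a family $\mathcal S\subset\mathcal D$ and Borel sets $E_Q\subset Q$, $Q\in\mathcal S$, with $|E_Q|\ge|Q|/2$ and $\sum_Q\chi_{E_Q}\le3$, such that
\[
|u(x)-u_{Q_0}|\le C_dN^3\sum_{Q\in\mathcal S}\frac{\chi_Q(x)}{\sigma(Q)}\int_{E_Q}|\nabla u|\qquad(u\in X,\ x\in Q_0).
\]
\end{proposition}

\begin{proof}
Subtracting means, we may assume that $u_{Q_0}=0$ for all $u\in X$, and that $X\ne\{0\}$. Then $\|u\|=\sigma(Q_0)^{-1}\int_{Q_0}|\nabla u|$ is a norm on $X$. Put
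\[
\beta=(3\cdot2^dC_0N)^{-1},\qquad\delta=\beta^2,
\]
and for $Q\in\mathcal D$ and $u\in X$ define
\[
\omega_Q(u)=\frac{\ell(Q)}{\ell(Q_0)}\|u\|+\inf\Big\{\frac1{\sigma(Q)}\int_{Q\setminus Z}|\nabla u|:Z\subset Q\text{ Borel},\ h(Z)\le\delta\sigma(Q)\Big\}.
\]

\emph{Step 1: one exceptional set for all $u$.} We find $B_Q\subset Q$ such that
\begin{gather}
h(B_Q)<2^{-d}\beta\,\sigma(Q),\label{small}\\
|u(x)-u(x')|\le\frac{4N}\delta\,\omega_Q(u)\qquad(u\in X,\ x,x'\in Q\setminus B_Q).\label{osc}
\end{gather}
The functional $\omega_Q$ need not be convex. However, it is finite, absolutely homogeneous, and bounded below by a norm. So the set $\{\omega_Q\le1\}$ is bounded and spans $X$. As in the construction of an Auerbach basis, choose $u_1,\dots,u_N$ in this set so that $|\det(u_1,\dots,u_N)|$ is at least half of its supremum over all such choices. If $u=\sum_ia_iu_i\ne0$, then replacing $u_i$ by $u/\omega_Q(u)$ in the determinant shows that $|a_i|\le2\omega_Q(u)$.

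Let $m_i$ be a median of $u_i$ on $Q$, and set
\[
B_Q=\bigcup_{i=1}^N\{x\in Q:|u_i(x)-m_i|>1/\delta\}.
\]
Apply Lemma \ref{box} with $\lambda=1/\delta$ and take the infimum over $Z$. Each set in the union has content at most $2C_0\delta\sigma(Q)$, and \eqref{small} follows. Outside $B_Q$ each $u_i$ oscillates by at most $2/\delta$, which gives \eqref{osc}.

\emph{Step 2: the children of $Q$.} By \eqref{small} we can cover $B_Q$ by dyadic cubes $P_k\subsetneq Q$ with $\sum_k\sigma(P_k)\le2^{-d}\beta\sigma(Q)$. Let $\operatorname{ch}(Q)$ be the collection of maximal dyadic cubes $R\subset Q$ such that
\[
\sum_{P_k\subset R}\sigma(P_k)>2^{-d}\sigma(R).
\]
Each $P_k$ satisfies this inequality and $Q$ does not. So the children are disjoint proper subcubes of $Q$, they cover $B_Q$, and
\begin{equation}\label{pack}
\sum_{R\in\operatorname{ch}(Q)}\sigma(R)\le\beta\,\sigma(Q).
\end{equation}
Let $R\in\operatorname{ch}(Q)$. By maximality, every $P_k$ that meets $R$ lies in $R$, and
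\[
h(B_Q\cap R)\le\sum_{P_k\subset\widehat R}\sigma(P_k)\le2^{-d}\sigma(\widehat R)=\tfrac12\sigma(R).
\]
Since $h(B_R)<\frac12\sigma(R)$ and $h(R)=\sigma(R)$, we can choose a point
\[
x_R\in R\setminus(B_Q\cup B_R).
\]

\emph{Step 3: removing the grandchildren.} Let $\mathcal S$ consist of $Q_0$, its children, their children, and so on. For $Q\in\mathcal S$ let $Z_Q$ be the union of the grandchildren of $Q$, and put $E_Q=Q\setminus Z_Q$. Two applications of \eqref{pack} give $h(Z_Q)\le\beta^2\sigma(Q)=\delta\sigma(Q)$ and $|Z_Q|\le\delta|Q|$. Thus $|E_Q|\ge|Q|/2$, and $Z_Q$ is admissible in the definition of $\omega_Q$:
\begin{equation}\label{adm}
\omega_Q(u)\le\frac{\ell(Q)}{\ell(Q_0)}\|u\|+\frac1{\sigma(Q)}\int_{E_Q}|\nabla u| .
\end{equation}
The cubes of $\mathcal S$ containing a given point form a decreasing chain, and the point can belong to $E_Q$ only if $Q$ is one of the last two members of the chain. Hence $\sum_Q\chi_{E_Q}\le2$.

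\emph{Step 4: telescoping.} Fix $x_0\in Q_0\setminus B_{Q_0}$. Given $x\in Q_0$, let $Q_0\supsetneq Q_1\supsetneq\cdots$ be the cubes of $\mathcal S$ containing $x$, and put $x_k=x_{Q_k}$ for $k\ge1$. Both $x_k$ and $x_{k+1}$ lie in $Q_k\setminus B_{Q_k}$. If the chain ends at $Q_m$, then $x$ and $x_m$ lie in $Q_m\setminus B_{Q_m}$. If it does not end, then $x_k\to x$. In either case \eqref{osc} and \eqref{adm} yield
\[
|u(x)-u(x_0)|\le\frac{4N}\delta\Big(2\|u\|+\sum_{Q\in\mathcal S}\frac{\chi_Q(x)}{\sigma(Q)}\int_{E_Q}|\nabla u|\Big).
\]
Average this over $x\in Q_0$. Since $|Q|/\sigma(Q)\le\ell(Q_0)$ and $\sum_Q\chi_{E_Q}\le2$, we get $|u_{Q_0}-u(x_0)|\le16N\delta^{-1}\|u\|$. We absorb the terms $\|u\|$ by redefining $E_{Q_0}=Q_0$, which raises the overlap to at most $3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Point}]
Let $X$ be the real span of the real and imaginary parts of the components of $\vec f$, so that $\dim X\le2n$. For a unit vector $\xi$, the function $u=\operatorname{Re}\langle A\vec f,\xi\rangle$ belongs to $X$, and $|\nabla u|\le\|AD\vec f\|$. It is therefore enough to find $Q_j$ and $E_j$ such that
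\begin{equation}\label{scalar}
|u(x)-u_\Omega|\lesssim\sum_j\frac{\chi_{Q_j}(x)}{\sigma(Q_j)}\int_{E_j}|\nabla u|\qquad(u\in X,\ x\in\Omega).
\end{equation}

We use the usual chaining argument. Partition $\Omega$ into Whitney cubes $P$ with $\diam P\le\dist(P,\partial\Omega)\le4\diam P$. The cubes $P^*=\frac98P$ lie in $\Omega$ and have bounded overlap, and touching Whitney cubes have comparable size. If $P$ and $P'$ touch, then $|P^*\cap P'^*|\approx|P|$, and the unweighted $L^1$ Poincar\'e inequality gives
\[
|u_P-u_{P'}|\lesssim\frac1{\sigma(P)}\int_{P^*}|\nabla u|+\frac1{\sigma(P')}\int_{P'^*}|\nabla u| .
\]
Let $P_x$ denote the Whitney cube containing $x$. Among the Whitney cubes whose closures meet the John curve $\gamma$ from $x$ to $z$, there is a chain of distinct, successively touching cubes from $P_x$ to $P_z$. If $\gamma(t)\in\overline P$, then $|x-\gamma(t)|\le t\le5J\diam P$. So $x\in\Lambda P$, where $\Lambda=12J\sqrt d$. Consequently
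\[
|u_{P_x}-u_{P_z}|\lesssim\sum_P\frac{\chi_{\Lambda P}(x)}{\sigma(\Lambda P)}\int_{P^*}|\nabla u| .
\]

Let the pairs $(Q_j,E_j)$ be the following:
\begin{itemize}
\item the pairs $(Q,E_Q)$ given by Proposition \ref{cube} in each Whitney cube;
\item the pairs $(\Lambda P,P^*)$, with $\Lambda P$ replaced by $Q_\Omega$ if $\ell(\Lambda P)>\varrho$;
\item the pair $(Q_\Omega,\Omega)$.
\end{itemize}
They satisfy \eqref{overlap}, and we have proved \eqref{scalar} with $u_{P_z}$ in place of $u_\Omega$. Averaging that estimate over $\Omega$ gives
\[
|u_\Omega-u_{P_z}|\lesssim\frac1{|\Omega|}\sum_j\ell(Q_j)\int_{E_j}|\nabla u|\lesssim\varrho^{1-d}\int_\Omega|\nabla u|,
\]
which is the term corresponding to $(Q_\Omega,\Omega)$. This proves \eqref{scalar}. If $u$ has compact support, then $\int_\Omega|u|\le\varrho\int_\Omega|\nabla u|$, so the same term also controls $|u_\Omega|$.
\end{proof}

From now on $Q_j$ and $E_j$ are as in Theorem \ref{Point}, $\ell_j=\ell(Q_j)$, and norms are taken over $\Omega$ unless indicated otherwise. Let $\J_k=\{j:2^{-k-1}\varrho<\ell_j\le2^{-k}\varrho\}$ for $k\ge0$. Comparing volumes in \eqref{overlap} gives
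\begin{equation}\label{scale}
\sum_{j\in\J_k}\chi_{Q_j}\lesssim1 .
\end{equation}

\section{Poincar\'e and Sobolev inequalities for matrix $A_p$ weights}\label{SecOne}

In this section $W\in A_p$ and $V=W^{1/p}$, and $p_\pm$ are the exponents from Lemma \ref{gain}.

\begin{proof}[Proof of Theorem \ref{Poin}]
By H\"older's inequality it suffices to treat the exponents $p_\pm$. Let $a_j=\|VD\vec f\|_{L^{p_-}(E_j)}$. Apply \eqref{point} with $A=V(x)$, and write
\[
V(x)D\vec f(y)=\big(V(x)V_{Q_j}^{-1}\big)\big(V_{Q_j}V^{-1}(y)\big)\big(V(y)D\vec f(y)\big).
\]
H\"older's inequality and Lemma \ref{gain} give
\[
|V(x)(\vec f(x)-\vec f_\Omega)|\lesssim\Ap^{1/p}\sum_j\ell_j^{1-d/p_-}a_j\,\|V(x)V_{Q_j}^{-1}\|\,\chi_{Q_j}(x).
\]
By the same lemma, the $j$-th term of the sum has $L^{p_+}$ norm $\lesssim\ell_j^\tau a_j$, where $\tau=1-d(\frac1{p_-}-\frac1{p_+})\ge\frac12$. By \eqref{scale} and \eqref{overlap}, the sum over $\J_k$ has $L^{p_+}$ norm at most a constant times
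\[
(2^{-k}\varrho)^\tau\Big(\sum_ja_j^{p_+}\Big)^{1/p_+}\le(2^{-k}\varrho)^\tau\Big(\sum_ja_j^{p_-}\Big)^{1/p_-}\lesssim(2^{-k}\varrho)^\tau\|VD\vec f\|_{p_-} .
\]
Sum over $k\ge0$ and use $|\Omega|\approx\varrho^d$.
\end{proof}

Theorem \ref{MFKS} will follow from an interpolation inequality. We prove it by running Hedberg's argument \cite{He} in each eigendirection of $W(x)$.

\begin{proposition}\label{GN}
Let $1\le s<d$, $p\le q\le\frac{dp}{d-s}$, and $\theta=p/q$. Then
\[
\|W^{1/q}(\vec f-\vec f_\Omega)\|_q\lesssim\Ap^{1/q}\,\varrho^{1-\frac ds(1-\theta)}\,\|VD\vec f\|_p^\theta\,\|D\vec f\|_s^{1-\theta} .
\]
The constant is uniform in $q$, and in $s$ as long as $s$ stays away from $d$.
\end{proposition}

\begin{proof}
Define
\[
G(x)=\sup_j\frac{\chi_{Q_j}(x)}{|Q_j|}\int_{E_j}\|V(x)D\vec f(y)\|\,dy .
\]
By H\"older's inequality and the definition of $\Ap$, the $p$-th power of the $j$-th term has integral at most $\Ap\int_{E_j}\|VD\vec f\|^p$. Since the $E_j$ have bounded overlap, we may bound the supremum of these powers by their sum. This gives
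\begin{equation}\label{G}
\|G\|_p\lesssim\Ap^{1/p}\|VD\vec f\|_p .
\end{equation}

Fix $x$, and let $\xi$ be a unit eigenvector of $W(x)$ with eigenvalue $\lambda>0$. Put $a=\lambda^{-1/p}G(x)$ and $b=\|D\vec f\|_s$. The row vector $A=\xi^*$ satisfies
\[
\|AD\vec f(y)\|\le\min\{\lambda^{-1/p}\|V(x)D\vec f(y)\|,\ \|D\vec f(y)\|\}.
\]
So \eqref{point}, \eqref{scale} and H\"older's inequality imply
\[
|\langle\vec f(x)-\vec f_\Omega,\xi\rangle|\lesssim\sum_{k\ge0}\min\{(2^{-k}\varrho)\,a,\ (2^{-k}\varrho)^{1-d/s}\,b\}\lesssim\min\{\varrho a,\ a^{1-s/d}b^{s/d}\}.
\]
Let $\tau=\frac ds(1-\theta)$, which lies in $[0,1]$. The geometric mean of the last two quantities, with weights $1-\tau$ and $\tau$, is $\varrho^{1-\tau}a^\theta b^{1-\theta}$. Moreover $\lambda^{1/q}a^\theta=G(x)^\theta$. Summing over an orthonormal basis of eigenvectors, we obtain
\[
|W^{1/q}(x)(\vec f(x)-\vec f_\Omega)|\lesssim\varrho^{1-\tau}G(x)^\theta b^{1-\theta}.
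\]
Take $L^q$ norms and use \eqref{G}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MFKS}]
Let $Q=Q_\Omega$, and define $s$ by $\frac1s=\frac1p+\frac1{p_-'}$. Then $1\le s\le\frac43$. If $p>1$ we have $s-1\approx\Ap^{-p'/p}$, so $\frac{dp}{d-s}\ge\frac{dp}{d-1}+\epsilon_2$ provided $c$ is small. If $p=1$, then $s=1$ and the same inequality holds. Since $\|V_Q^{-1}\|^p\le|Q|/W_*(\Omega)$, H\"older's inequality and Lemma \ref{gain} give
\begin{equation}\label{Ds}
\|D\vec f\|_s\le\|V_Q^{-1}\|\,\|V_QV^{-1}\|_{L^{p_-'}(Q)}\|VD\vec f\|_p\lesssim\varrho^{d/s}\left(\frac{\Ap}{W_*(\Omega)}\right)^{1/p}\|VD\vec f\|_p .
\end{equation}
Insert this in Proposition \ref{GN}. As $\frac{1-\theta}p=\frac1p-\frac1q$, the result is
\[
\|W^{1/q}(\vec f-\vec f_\Omega)\|_q\lesssim\Ap^{1/p}\,\varrho\,W_*(\Omega)^{\frac1q-\frac1p}\|VD\vec f\|_p,
\]
which is the asserted inequality.

Now let $W\in A_1$ and $p<d$. The Cordes inequality $\|A^{1/p}B^{1/p}\|^p\le\|AB\|$ for positive matrices gives $\Ap\le[W]_{A_1}$. For a unit vector $\vec e$, Jensen's inequality gives $|W^{1/p}\vec e|^p\le|W\vec e|$. So for a.e.\ $y\in Q$ and all such $\vec e$,
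\[
\frac{W_*(\Omega)}{|Q|}\le\fint_Q|W(x)\vec e|\,dx\le[W]_{A_1}|W(y)\vec e| .
\]
This bounds $\|W^{-1}(y)\|=\|V^{-1}(y)\|^p$ by $[W]_{A_1}|Q|/W_*(\Omega)$. Hence the outer inequality in \eqref{Ds} holds with $s=p$ and with $[W]_{A_1}$ in place of $\Ap$. We conclude as before.
\end{proof}

\section{Two weight and trace inequalities}\label{SecTwo}

We now prove Theorem \ref{Two}. Put $a_j=\|VD\vec f\|_{L^p(E_j)}$, so that $\sum_ja_j^p\lesssim\|VD\vec f\|_p^p$. From \eqref{point} with $A=U(x)$ and H\"older's inequality,
\begin{equation}\label{K}
|U(x)(\vec f(x)-\vec f_\Omega)|\lesssim\sum_ja_jK_{Q_j}(x)\chi_{Q_j}(x).
\end{equation}
On $Q$ we have $K_Q\lesssim H_Q$. So for $p=1$, parts (a) and (b) follow at once from Minkowski's inequality. In the proofs of (a) and (b) we may therefore assume $p>1$.

\begin{proof}[Proof of {\rm(a)}]
Let $r=1+c_d/\kappa_q(U)$ and $t=(qr)'<q'$. Let $g\ge0$ with $\|g\|_{L^{q'}(\R^d)}=1$. If $M_Q$ is the reducing operator of $V^{-1}$ in $L^{p'}(Q\cap\Omega)$, then $K_Q\approx\ell(Q)^{1-d}\|UM_Q\|$. Thus \eqref{RH} applies to $K_Q$, and H\"older's inequality gives
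\[
\int_{Q_j}K_{Q_j}\,g\lesssim[U,V]\,b_j,\qquad\text{where }b_j=|Q_j|^{1/q'}\Big(\fint_{Q_j}g^t\Big)^{1/t}\le1 .
\]
Let $\tau=q'/t$. Then $1<\tau\le q'$ and $\tau-1=\frac{1-1/r}{q-1}\approx\kappa_q(U)^{-1}$. We use $p'\ge q'$, \eqref{overlap}, and the standard bound $\|M\|_{L^\tau\to L^\tau}^\tau\lesssim(\tau-1)^{-1}$ to get
\[
\sum_jb_j^{p'}\le\sum_jb_j^{q'}\lesssim\sum_j\int_{E_j}M(g^t)^\tau\lesssim\int_{\R^d}M(g^t)^\tau\lesssim\kappa_q(U).
\]
By \eqref{K},
\[
\int_\Omega|U(\vec f-\vec f_\Omega)|\,g\lesssim[U,V]\sum_ja_jb_j\lesssim[U,V]\,\kappa_q(U)^{1/p'}\|VD\vec f\|_p .
\]
Take the supremum over $g$.
\end{proof}

For (b) we use the bisection argument of Christ and Kiselev \cite{CK} on a tree. The chain packing principle of \cite{YYZ} exploits the hypothesis $p<q$ in a related way.

\begin{proof}[Proof of {\rm(b)}]
Each $Q_j$ is contained in a cube $R_j$, with $\ell(R_j)\le6\ell_j$, from one of $2^d$ fixed dyadic grids (see \cite[Proposition 2.1]{IM}). Let $\J$ be a finite set of indices whose cubes $R_j$ come from the same grid, and define
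\[
F_\J(x)=\sum_{j\in\J}\frac{\chi_{R_j}(x)}{\ell(R_j)^{d-1}}\int_{E_j}\|U(x)D\vec f(y)\|\,dy,\qquad m(\J)=\sum_{j\in\J}a_j^p .
\]
Write $T=[U,V]_\mu^*$. By \eqref{point} and monotone convergence, it suffices to prove
\begin{equation}\label{ind}
\|F_\J\|_{L^q(\Omega,\mu)}\le C_2\,T\,m(\J)^{1/p}.
\end{equation}
We use induction on the size of $\J$. Let $m=m(\J)$. If $m=0$ there is nothing to prove, so assume $m>0$.

Let $R$ be a cube of the grid and $x\in R$. If $R_j\supset R$ and $y\in E_j$, then $\ell(R)+|x-y|\lesssim\ell(R_j)$. So H\"older's inequality and \eqref{overlap} give
\begin{equation}\label{anc}
\sum_{j\in\J,\,R_j\supset R}\frac1{\ell(R_j)^{d-1}}\int_{E_j}\|U(x)D\vec f(y)\|\,dy\le C_1m^{1/p}H_R(x).
\end{equation}

Write $\J(R)=\{j\in\J:R_j\subset R\}$. Suppose first that $m(\J(R))>m/2$ for some cube $R$ of the family $\{R_j\}_{j\in\J}$, and take a minimal such $R$. Let $S_i$ be the maximal cubes of the family strictly contained in $R$. By \eqref{anc},
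\[
F_\J\le C_1m^{1/p}H_R\chi_R+\chi_{\Omega\setminus R}F_{\J\setminus\J(R)}+\sum_iF_{\J(S_i)} .
\]
If there is no such $R$, let $S_i$ be the maximal cubes of the whole family. Then $F_\J=\sum_iF_{\J(S_i)}$.

In both cases, the terms other than the one involving $H_R$ have disjoint supports. Their index sets are disjoint and have masses $m_i\le m/2$, so they are proper subsets of $\J$. The induction hypothesis gives
\[
\|F_\J\|_{L^q(\Omega,\mu)}\le C_1Tm^{1/p}+C_2T\Big(\sum_im_i^{q/p}\Big)^{1/q}\le\big(C_1+2^{\frac1q-\frac1p}C_2\big)Tm^{1/p}.
\]
Since $p<q$, the choice $C_2=C_1/(1-2^{1/q-1/p})$ proves \eqref{ind}.
\end{proof}

\begin{proof}[Proof of {\rm(c)}]
The upper bound follows from (b), applied in large cubes. For the lower bound, assume $C_*<\infty$ and fix a cube $Q$ with center $x_Q$. For $k\ge0$ let $r_k=2^k\ell(Q)$ and $V_k=V_{2^{k+1}Q}$. Choose smooth functions $\psi_k$, compactly supported in the interior of $2^{k+1}Q$, equal to $1$ on $2^kQ$, and with $|\nabla\psi_k|\lesssim1/r_k$.

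Testing on $\psi_0\vec e$ shows that $\|U\|\in L^q(Q,\mu)$. Let $B$ be the reducing operator of $U$ in this space. Given vectors $\vec c_0,\dots,\vec c_L$, we test on
\[
\vec f=\sum_{k=0}^Lr_k^{1-d/p}\,\psi_k\,V_k^{-1}\vec c_k .
\]
This function is constant on $Q$, and the $\nabla\psi_k$ vanish outside pairwise disjoint sets. Therefore
\[
\Big|\sum_{k=0}^Lr_k^{1-d/p}BV_k^{-1}\vec c_k\Big|\lesssim C_*\|VD\vec f\|_{L^p(\R^d)}\lesssim C_*\Big(\sum_{k=0}^L|\vec c_k|^p\Big)^{1/p}.
\]
Passing to the adjoint and summing over a basis of $\C^n$, we find that the sequence $\big(r_k^{1-d/p}\|BV_k^{-1}\|\big)_{k\ge0}$ has $\ell^{p'}$ norm $\lesssim C_*$.

Let $\phi(y)=(\ell(Q)+|y-x_Q|)^{1-d}$. On $2^{k+1}Q\setminus2^kQ$, and on all of $2Q$ when $k=0$, we have $\phi\lesssim r_k^{1-d}$. By Lemma \ref{gain},
\[
r_k^{1-d}\,\|BV^{-1}\|_{L^{p'}(2^{k+1}Q)}\lesssim\Ap^{1/p}\,r_k^{1-d/p}\,\|BV_k^{-1}\| .
\]
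Hence $\|\phi BV^{-1}\|_{L^{p'}(\R^d)}\lesssim\Ap^{1/p}C_*$. For $x\in Q$ we have $(\ell(Q)+|x-y|)^{1-d}\approx\phi(y)$. We apply \eqref{swap} with $y$ restricted to $2^LQ$, and let $L\to\infty$. This gives
\[
\|H_Q\|_{L^q(Q,\mu)}\approx\|\phi BV^{-1}\|_{L^{p'}(\R^d)}\lesssim\Ap^{1/p}C_* .\qedhere
\]
\end{proof}

\section{Sharpness}\label{SecSharp}

Scalar examples suffice, since we may take $W=wI$ and $\vec f=u\vec e$. Let $\Omega$ be the ball $B(0,4)$. All the test functions have compact support, and the examples work both with and without $u_\Omega$. The parameters $t,\delta,\eta$ are small and positive. We use the standard values of the characteristics of power weights.

\smallskip
\emph{The power $1/p$.} Let $w=t$ on $\{1<|x|<2\}$ and $w=1$ elsewhere, so that $[w]_{A_p}\le[w]_{A_1}\le1/t$. Let $u=\min\{1,(2-|x|)_+\}$. In Theorems \ref{Poin} and \ref{MFKS} the left side is $\gtrsim1$, while the gradient term is $\approx t^{1/p}$. So no power below $1/p$ is possible.

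\smallskip
\emph{The gain $\epsilon_1$.} Keep the same $u$ and take $w=|x|^{\delta-d}$, for which $[w]_{A_p}\approx1/\delta$. The right side in Theorem \ref{Poin} is finite. The left side is infinite as soon as $\epsilon_1\ge p\delta/(d-\delta)$.

\smallskip
\emph{The gain $\epsilon_2$ in Theorem \ref{Poin}.} Let $p>1$ and $w=\big||x|-1\big|^{(1-\delta)(p-1)}$, so that $[w]_{A_p}^{-p'/p}\approx\delta$. For $u=\min\{1,\eta^{-1}(1+\eta-|x|)_+\}$ the left side is $\gtrsim1$, whereas
\[
\|w^{1/p}\nabla u\|_s\approx\eta^{\frac1s-\frac1p-\frac\delta{p'}}.
\]
Letting $\eta\to0$ with $s=p-\epsilon_2$ forces $\frac1s-\frac1p\le\frac\delta{p'}$. Thus $\epsilon_2\lesssim\delta$.

\smallskip
\emph{The range of $q$ in Theorem \ref{MFKS}.} Let $w=|x|^a$ with $a=(d-\delta)(p-1)$. For $p>1$ we again have $[w]_{A_p}^{-p'/p}\approx\delta$. Test on $u(x)=\psi(x/\eta)$, where $\psi\in C_c^\infty$ is odd and nonzero. Letting $\eta\to0$ gives $(d+a)(\frac1p-\frac1q)\le1$. Since $d+a=dp-\delta(p-1)$, this means that $q\le\frac{dp}{d-1}+O(\delta(p-1))$.

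\smallskip
\emph{The exponent $1/p'$ in Theorem \ref{Two}.} We adapt the power weight example of \cite{CM}. Let $p>1$ and $0\le\frac1p-\frac1q\le\frac1d$, and put
\[
U=|x|^{(\delta-d)/q},\qquad V=|x|^{1-d/p+\delta/q},\qquad u=\min\{\tfrac12,(1-|x|^\delta)_+\}.
\]
Then $\kappa_q(U)\lesssim1/\delta$. A cube $Q$ within distance $\ell(Q)$ of the origin has $\|K_Q\|_{L^q(Q)}\lesssim\delta^{-1/q}$. A cube at distance $r>\ell(Q)$ has $\|K_Q\|_{L^q(Q)}\lesssim(\ell(Q)/r)^{1-d(1/p-1/q)}\le1$. So $[U,V]\lesssim\delta^{-1/q}$.

On the other hand, $u=\frac12$ for $|x|<2^{-1/\delta}$, and $u_\Omega\lesssim\delta$. Hence $\|U(u-u_\Omega)\|_q\gtrsim\delta^{-1/q}$, while $\|V\nabla u\|_p\lesssim\delta^{1/p'}$. The power of $\kappa_q(U)$ must therefore be at least $1/p'$.

\section{Decay of solutions to degenerate systems}\label{SecReg}

\begin{proof}[Proof of Theorem \ref{Decay}]
As in \cite{IM}, we use Widman's hole filling argument. Let $\mathcal E(r)=\int_{B_r}\|W^{1/2}D\vec u\|^2$, suppose that $2r\le R$, and let $S=B_{2r}\setminus\overline{B_r}$. This annulus is a John domain with a constant depending only on $d$. Theorem \ref{Poin}, H\"older's inequality, and approximation by smooth functions give
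\[
\|W^{1/2}(\vec u-\vec u_S)\|_{L^2(S)}\lesssim[W]_{A_2}^{1/2}\,r\,\|W^{1/2}D\vec u\|_{L^2(S)} .
\]
Take $\psi\in C_c^\infty(B_{2r})$ with $0\le\psi\le1$, $\psi=1$ on $B_r$, and $|\nabla\psi|\lesssim1/r$. Testing the system with $\psi(\vec u-\vec u_S)$ and using \eqref{ell}, we get
\[
\mathcal E(r)\lesssim\frac1r\int_S\|W^{1/2}D\vec u\|\,|W^{1/2}(\vec u-\vec u_S)|\lesssim[W]_{A_2}^{1/2}\big(\mathcal E(2r)-\mathcal E(r)\big).
\]
Thus $\mathcal E(r)\le\frac K{K+1}\mathcal E(2r)$ with $1\le K\approx[W]_{A_2}^{1/2}$. Iteration proves the estimate with $\gamma=\log_2(1+1/K)\le1$.

For sharpness we use the classical checkerboard example (see \cite{PS}). In $\R^2$ let $w=1$ in the first and third quadrants, and $w=t<1$ in the other two. Define $\alpha\in(0,1)$ by $\tan(\alpha\pi/4)=\sqrt t$. In polar coordinates put $u=r^\alpha\Theta(\vartheta)$, where $\Theta(\vartheta+\pi)=-\Theta(\vartheta)$ and
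\[
\Theta(\vartheta)=\begin{cases}\cos\big(\alpha(\vartheta-\frac\pi4)\big),&0\le\vartheta\le\frac\pi2,\\[2pt]
t^{-1/2}\sin\big(\alpha(\frac{3\pi}4-\vartheta)\big),&\frac\pi2\le\vartheta\le\pi.\end{cases}
\]
Then $u$ is harmonic in each quadrant, and both $\Theta$ and $w\Theta'$ are continuous. So $u\in H^1_{\rm loc}$ is a weak solution of $\operatorname{div}(w\nabla u)=0$. Its energy on the disc $B(0,r)$ is a positive multiple of $r^{2\alpha}$. Since $[w]_{A_2}\le1/t$, any admissible exponent satisfies $\gamma\le2\alpha\lesssim\sqrt t\le[w]_{A_2}^{-1/2}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BMOPR} S. Bortz, K. Moen, A. Olivo, C. P\'erez, and E. Rela, \emph{Weighted Sobolev inequalities via the Meyers--Ziemer framework: measures, isoperimetric inequalities, and endpoint estimates}, arXiv:2603.05382.

\bibitem{CK} M. Christ and A. Kiselev, \emph{Maximal functions associated to filtrations}, J. Funct. Anal. 179 (2001).

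\bibitem{Cl} A. Claros, \emph{Degenerate Poincar\'e--Sobolev inequalities via fractional integration}, J. Funct. Anal. (2025).

\bibitem{CIM} D. Cruz-Uribe, J. Isralowitz, and K. Moen, \emph{Two weight bump conditions for matrix weights}, Integral Equations Operator Theory 90 (2018).

\bibitem{CLM} D. Cruz-Uribe, A. Laukkarinen, and K. Moen, \emph{On off-diagonal operators in matrix-weighted spaces}, arXiv:2607.18175.

\bibitem{CM} D. Cruz-Uribe and K. Moen, \emph{A fractional Muckenhoupt--Wheeden theorem and its consequences}, Integral Equations Operator Theory 76 (2013).

\bibitem{DPTV} K. Domelevo, S. Petermichl, S. Treil, and A. Volberg, \emph{The matrix $A_2$ conjecture is false, i.e.\ $3/2>1$}, arXiv:2402.06961.

\bibitem{FKS} E. Fabes, C. Kenig, and R. Serapioni, \emph{The local regularity of solutions of degenerate elliptic equations}, Comm. Partial Differential Equations 7 (1982).

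\bibitem{G} M. Goldberg, \emph{Matrix $A_p$ weights via maximal functions}, Pacific J. Math. 211 (2003).

\bibitem{Gu} W. Gustin, \emph{Boxing inequalities}, J. Math. Mech. 9 (1960).

\bibitem{H} P. Haj{\l}asz, \emph{Sobolev inequalities, truncation method, and John domains}, Papers on Analysis, Univ. Jyv\"askyl\"a, 2001.

\bibitem{He} L. I. Hedberg, \emph{On certain convolution inequalities}, Proc. Amer. Math. Soc. 36 (1972).

\bibitem{HP} T. Hyt\"onen and C. P\'erez, \emph{Sharp weighted bounds involving $A_\infty$}, Anal. PDE 6 (2013).

\bibitem{IM} J. Isralowitz and K. Moen, \emph{Matrix weighted Poincar\'e inequalities and applications to degenerate elliptic systems}, Indiana Univ. Math. J. 68 (2019); arXiv:1601.00111. Numbering refers to the arXiv version.

\bibitem{LMPT} M. Lacey, K. Moen, C. P\'erez, and R. Torres, \emph{Sharp weighted bounds for fractional integral operators}, J. Funct. Anal. 259 (2010).

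\bibitem{L} A. Lerner, \emph{A pointwise estimate for the local sharp maximal function with applications to singular integrals}, Bull. Lond. Math. Soc. 42 (2010).

\bibitem{LW} E. Lorist and C. Wagenaar, \emph{The two-weight fractional Poincar\'e--Sobolev sandwich}, arXiv:2604.08416.

\bibitem{MZ} N. Meyers and W. Ziemer, \emph{Integral inequalities of Poincar\'e and Wirtinger type for BV functions}, Amer. J. Math. 99 (1977).

\bibitem{NPTV} F. Nazarov, S. Petermichl, S. Treil, and A. Volberg, \emph{Convex body domination and weighted estimates with matrix weights}, Adv. Math. 318 (2017).

\bibitem{PR} C. P\'erez and E. Rela, \emph{Degenerate Poincar\'e--Sobolev inequalities}, Trans. Amer. Math. Soc. 372 (2019).

\bibitem{PS} L. Piccinini and S. Spagnolo, \emph{On the H\"older continuity of solutions of second order elliptic equations in two variables}, Ann. Scuola Norm. Sup. Pisa 26 (1972).

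\bibitem{SW} E. Sawyer and R. Wheeden, \emph{Weighted inequalities for fractional integrals on Euclidean and homogeneous spaces}, Amer. J. Math. 114 (1992).

\bibitem{YYZ} D. Yang, W. Yuan, and M. Zhang, \emph{Sharp quantitative matrix-weighted bounds for fractional integrals and Sobolev inequalities}, arXiv:2609.34403.

\end{thebibliography}

\end{document}
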